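# Global rank estimation of all-pass time series with arbitrary non-Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews, Davis and Breidt proved that some sequence of local minimizers of Jaeckel's rank dispersion is asymptotically normal in the all-pass model. They assumed bounded smooth scores, a regular noise density and a curvature condition. We prove that, with normal scores, every *global* minimizer is strongly consistent and root-$n$ consistent for *every* non-Gaussian noise law of finite variance. No other score is consistent in this generality. Their limit law holds without any smoothness assumption if $Ez^2\log^+|z|<\infty$, and this moment condition is sharp. We also extend their theorem to general unbounded or discontinuous scores. Finally, we give one estimator that attains the maximum likelihood variance for every non-Gaussian law of finite variance.

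## 1. Setting and results

### 1.1 The model

Let $\mathcal C$ be the open set of $\phi\in\mathbb R^p$ for which $\phi(\zeta)=1-\phi_1\zeta-\dots-\phi_p\zeta^p$ has no zero in $|\zeta|\le1$. Let $\mathsf B$ be the backshift. We observe $X_1,\dots,X_{n+p}$ from the stationary solution of
$$\phi_0(\mathsf B)X_{t+p}=-\phi_0(\mathsf B^{-1})z_t,\qquad \phi_0\in\mathcal C .$$
The $z_t$ are i.i.d. with mean $0$, variance $\sigma^2\in(0,\infty)$, distribution function $F$ and quantile function $Q$. This is model (2.2) of [1], with $z_t=Z_t/\phi_{0r}$. Trailing coefficients of $\phi_0$ may vanish.

The residuals are defined by $z_t(\phi)=0$ for $t>n$ and $\phi(\mathsf B^{-1})z_t(\phi)=-\phi(\mathsf B)X_{t+p}$ for $t=n,\dots,1$.

A *score* is a nonconstant, nondecreasing, right-continuous function $\lambda$ on $(0,1)$ with $\int\lambda=0$ and $\int|\lambda|^{2+\epsilon_0}<\infty$ for some $\epsilon_0>0$. With $a_i=\lambda(i/(n+1))$, Jaeckel's dispersion [9] is
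$$D_n(\phi)=\mathcal D\big(z_1(\phi),\dots,z_n(\phi)\big),\qquad \mathcal D(y)=\sum_{i=1}^n a_iy_{(i)} .$$

Call $(\lambda,F)$ *regular* if $Q$ has a finite derivative at $d\lambda$-almost every point. If $\lambda$ is locally absolutely continuous, this holds for every $F$. Put
$$J=\int_0^1\lambda^2,\qquad K=\int_0^1Q\lambda,\qquad L=\int\frac{d\lambda(u)}{Q'(u)}\in(0,\infty],\qquad \tau^2=\frac{\sigma^2J-K^2}{2(\sigma^2L-K)^2},$$
with $\tau=0$ if $L=\infty$. If $F$ has a density $f$, then $1/Q'=f\circ Q$ almost everywhere, so these are the constants of [1]. If $F$ has no density, then $Q'=0$ on a set of positive Lebesgue measure.

Let $I=\int f'^2/f$ be the Fisher information, with $I=\infty$ unless $F$ has an absolutely continuous density. Write $1/\phi(\zeta)=\sum_{l\ge0}\vartheta_l(\phi)\zeta^l$, with $\vartheta_l=0$ for $l<0$, and set
$$\beta_k(\phi)=(\vartheta_{k-1}(\phi),\dots,\vartheta_{k-p}(\phi))^\top,\qquad \beta_k=\beta_k(\phi_0),\qquad \Gamma=\sum_{k\ge1}\beta_k\beta_k^\top .$$
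The matrix $\Gamma$ is positive definite; it is $\sigma^{-2}\boldsymbol\Gamma_p$ in the notation of [1]. The limit law in question is
$$\sqrt n(\hat\phi-\phi_0)\Rightarrow N(0,\tau^2\Gamma^{-1}).\tag{1}$$

### 1.2 Previous results

Theorem 3.1 of Andrews, Davis and Breidt [1] gives (1) for *some* sequence of local minimizers of $D_n$. It assumes that:

- $\lambda$ is strictly increasing and odd about $1/2$, with uniformly continuous derivative;
- $F$ is strictly increasing, with a uniformly continuous density satisfying $\sup|x|f(x)<\infty$;
- $\sigma^2L>K$.

It does not say which minimizer to take, and it excludes the normal score $\Phi^{-1}$. Least absolute deviations were treated in [3]. Maximum likelihood with known density has limiting covariance $\Gamma^{-1}/[2(\sigma^2I-1)]$ under regularity conditions [2].

Other estimators are available for noncausal and noninvertible ARMA models. Velasco and Lobato [14] use third- and fourth-order spectra. Velasco [13] uses measures of residual dependence, which identify the model without higher moments or distributional assumptions, and shows that optimal weighting yields maximum likelihood efficiency. Gassiat [6] studied adaptation in noncausal autoregressions. Thus neither the existence of a globally consistent estimator nor the principle of adaptation is new here.

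Deconvolution by maximizing non-Gaussianity goes back at least to Donoho [5]. At fixed variance, the normal-score dispersion is a decreasing affine function of the squared Wasserstein distance to the Gaussian. The strict subadditivity of this squared distance is in Johnson and Samworth [11]. Two recent papers use it for independent component analysis with i.i.d. observations:

- Laplante, Ambroise and Humbert [12] prove consistency of global optimizers under a moment of order greater than four, with no rate for the estimator.
- Jha, Besserve and Buchholz [10] prove asymptotic normality of a local optimizer for a smooth density with finite Fisher information. They also show that an atom produces a kink at the true parameter.

### 1.3 New results

Fix any compact $\Theta\subset\mathcal C$ with $\phi_0$ in its interior. Minimizers are chosen measurably but otherwise arbitrarily.

**Theorem 1 (normal scores).** *Let $\lambda=\Phi^{-1}$, let $F$ be non-Gaussian, and let $\hat\phi$ minimize $D_n$ over $\Theta$.*

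*(a) $\hat\phi\to\phi_0$ almost surely.*

*(b) We have $\sigma^2L>K$, $\ \tau^2\le K^2/[2(\sigma^2-K^2)]$ and $\hat\phi-\phi_0=O_p(n^{-1/2})$. If $L=\infty$, in particular if $F$ has no density, then $\hat\phi-\phi_0=o_p(n^{-1/2})$.*

*(c) If $Ez_0^2\log^+|z_0|<\infty$ or $I<\infty$, then (1) holds.*

Non-Gaussianity is necessary, since for Gaussian $F$ the law of the data does not depend on $\phi_0$.

**Theorem 2 (general scores).** *Let $(\lambda,F)$ be regular with $\sigma^2L>K$. For all sufficiently small fixed $\delta>0$, the minimizers $\hat\phi$ of $D_n$ over $\{|\phi-\phi_0|\le\delta\}$ are strongly consistent and satisfy $\hat\phi-\phi_0=O_p(n^{-1/2})$. Moreover, (1) holds if $L=\infty$, and also under any one of the following conditions:*

*(i) $\lambda$ is Lipschitz and $F$ has a density in $L^2(\mathbb R)$;*

*(ii) $\lambda\in C^1(0,1)$, $\lambda'>0$, $1/\lambda'$ is concave, and $Ez_0^2\log^+|z_0|<\infty$;*

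*(iii) $I<\infty$.*

Case (i) already contains Theorem 3.1 of [1].

**Theorem 3 (sharpness).**

*(a) If a score is not a positive multiple of $\Phi^{-1}$, there is a non-Gaussian $F$ for which the minimizers of $D_n$ over $\Theta$ satisfy $\liminf|\hat\phi-\phi_0|>0$ almost surely.*

*(b) Let $p=1$, and let $\ell\ge1$ be nondecreasing with $\ell(x)=o(\log x)$. There is a non-Gaussian $F$ with $Ez_0^2\ell(|z_0|)<\infty$ for which the estimator of Theorem 1 does not satisfy (1).*

**Theorem 4 (adaptation).** *The estimator $\tilde\phi$ of Section 7 uses no knowledge of $F$ and satisfies, for every non-Gaussian $F$,*
$$\sqrt n(\tilde\phi-\phi_0)\Rightarrow N\Big(0,\frac{\Gamma^{-1}}{2(\sigma^2I-1)}\Big).$$
*The limit is $0$ when $I=\infty$.*

The main contributions are the rate and limit law of the global minimizer without smoothness, and the sharpness statements. The point of Theorem 4 is that it needs no hypothesis beyond finite variance and non-Gaussianity; I know of no earlier statement in this generality. All limits are for fixed $(\phi_0,F)$.

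The proof writes the nonlinear part of $D_n$ as an integral of nonnegative contributions, one for each quantile level. Each level needs only the derivative of $Q$ at one point. Nonnegativity then gives a quadratic lower bound at all scales between $n^{-1/2}$ and $o(1)$, which links global consistency to the local theory.

Throughout, $m=\lceil\log^2n\rceil$, and "whp" means with probability tending to one. Constants $C$ never depend on $n$ or on a truncation level $A$. Monotonicity and integrability of $\lambda$ give $\alpha_n:=\max_i|a_i|=O(n^{1/(2+\epsilon_0)})$, so
$$m\alpha_n=o(\sqrt n).\tag{2}$$

## 2. The limiting dispersion

Expand
$$C_\phi(\zeta)=\frac{\phi(\zeta)\phi_0(1/\zeta)}{\phi(1/\zeta)\phi_0(\zeta)}=\sum_{k\in\mathbb Z}c_k(\phi)\zeta^{-k},\qquad y_t(\phi)=\sum_kc_k(\phi)z_{t+k}.$$
By Cauchy's estimates, $c_k$, $\vartheta_k$ and their first two derivatives in $\phi$ are $O(\rho^{|k|})$ for some $\rho<1$, uniformly on a neighbourhood of $\Theta$. Solving the residual recursion gives $z_t(\phi)=y_t(\phi)+e_t(\phi)$, where $e_t(\phi)=\sum_{l>n-t}\vartheta_l(\phi)\phi(\mathsf B)X_{t+p+l}$. Hence
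$$|e_t(\phi)|+|\nabla e_t(\phi)|\le\rho^{n-t}\xi_n,\tag{3}$$
where $(\xi_n)$ is stationary and square integrable.

Since $|C_\phi|=1$ on the unit circle, $\sum c_k^2=1$. Differentiation gives $\nabla c_{\pm k}(\phi_0)=\pm\beta_k$ for $k\ge1$. Therefore
$$c_0(\phi_0+h)=1-h^\top\Gamma h+O(|h|^3).\tag{4}$$

Let $Q_\phi$ be the quantile function of $y_0(\phi)$ and put $K(\phi)=\int Q_\phi\lambda$, so that $K(\phi_0)=K$.

**Lemma 1.** *$K(\cdot)$ is continuous, and $D_n/n\to K(\cdot)$ uniformly on $\Theta$, almost surely.*

*Proof.* By the rearrangement inequality, $\mathcal D(y)=\max_\pi\sum_ta_{\pi(t)}y_t$ over permutations $\pi$. Thus
$$|\mathcal D(y)-\mathcal D(\tilde y)|\le\min\{\|a\|_2\|y-\tilde y\|_2,\ \alpha_n\|y-\tilde y\|_1\}.\tag{5}$$
The step function with values $a_i$ converges to $\lambda$ in $L^2(0,1)$. For fixed $\phi$, the ergodic theorem gives weak convergence of the empirical law of the $y_t(\phi)$ and convergence of its second moment. Its quantile function therefore converges to $Q_\phi$ in $L^2$, and $\mathcal D(y(\phi))/n\to K(\phi)$ almost surely.

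By (5) and the ergodic theorem, the functions $\mathcal D(y(\cdot))/n$ have almost surely bounded Lipschitz constants. So the convergence is uniform and the limit is continuous. By (3) and (5), the errors $e_t$ contribute at most $C\xi_n/\sqrt n$, which tends to $0$ almost surely. ∎

The next lemma is the infinite-sum form of the strict inequality in [11, 12].

**Lemma 2.** *If $F$ is non-Gaussian and $\phi\ne\phi_0$, then $\int Q_\phi\Phi^{-1}>\int Q\,\Phi^{-1}$.*

*Proof.* First, at least two of the $c_k=c_k(\phi)$ are nonzero. Indeed, $C_\phi$ has winding number zero and $C_\phi(1)=1$, so if it is a monomial it equals $1$. Then $\phi/\phi_0$ is invariant under $\zeta\mapsto1/\zeta$ and analytic on the closed disc. It is therefore constant, which forces $\phi=\phi_0$.

Take $\lambda=\Phi^{-1}$. Let the $G_k$ be independent standard normals and put
$$g=Q\circ\Phi,\qquad Y=\sum c_kg(G_k),\qquad G=\sum c_kG_k .$$
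Then $G$ is standard normal, $Y$ has quantile function $Q_\phi$, and $EYG=K$. The Hoeffding–Fréchet inequality gives $K\le K(\phi)$, with equality only if $Y$ is almost surely a function of $G$.

Suppose equality holds, and choose $k\ne l$ with $c_kc_l\ne0$. Let $H_j$ be the monic Hermite polynomials. For $j\ge2$, the variable $H_{j-1}(G_k)G_l$ is orthogonal to $Y$, and its conditional mean given $G$ is $c_k^{j-1}c_lH_j(G)$. So $EYH_j(G)=0$ for all $j\ge2$, and hence $Y=KG$. Then $\sigma=K=Eg(G_0)G_0$. Equality in Cauchy–Schwarz makes $g$ linear, so $F$ is Gaussian, a contradiction. ∎

## 3. An expansion on shrinking neighbourhoods

In Sections 3–5 we rescale so that $\sigma=1$. Fix any $\delta_n\to0$ with $\sqrt n\delta_n\to\infty$.

Write $z_t=Q(U_t)$ with $U_t$ i.i.d. uniform. Let $R_t$ be the rank of $U_t$ among $U_1,\dots,U_n$, and let $\mathcal O$ be the $\sigma$-field of their order statistics. For small $h$ define
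$$w_t(h)=\sum_{k\ne0}\frac{c_k(\phi_0+h)}{c_0(\phi_0+h)}z_{t+k},\qquad V_t=\sum_{k\ge1}\beta_k(z_{t+k}-z_{t-k}),\qquad W_t=\sum_{k\ne0}\pi_k|z_{t+k}|,$$
where $\pi_k\propto\rho^{|k|}$ and $\sum_{k\neq0}\pi_k=1$. Then $(V_t,W_t)$ is independent of $U_t$, $\operatorname{Cov}V_t=2\Gamma$, and
$$|V_t|\le CW_t,\qquad|w_t(h)|\le C|h|W_t,\qquad|w_t(h)-h^\top V_t|\le C|h|^2W_t.\tag{6}$$

We need two elementary facts. First, write $W_{[j]}=W_t$ when $R_t=j$. Given $\mathcal O$ and $R_t=j$, each $z_{t+k}$ with $k\ne0$ either is uniform on the other $n-1$ order statistics or has law $F$. By Jensen's inequality, for convex $\Psi\ge0$,
$$E[\Psi(W_{[j]})\mid\mathcal O]\le\nu_n\Psi:=\frac2n\sum_{t=1}^n\Psi(|z_t|)+E\Psi(|z_0|).\tag{7}$$

Second, let $N(\mathcal I)=\#\{1\le t\le n:U_t\in\mathcal I\}$. Bernstein's inequality and a union bound over endpoints in $n^{-1}\mathbb Z$ show that, whp,
$$N(\mathcal I)\le2n|\mathcal I|+m\quad\text{and}\quad n|\mathcal I|\le2N(\mathcal I)+m\qquad\text{for all intervals }\mathcal I\subset(0,1).\tag{8}$$
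This event belongs to $\mathcal O$.

To handle the initialization, let $\mathcal E=\{n-m+1,\dots,n\}$ and $x_t=z_t+e_t(\phi_0)1\{t\in\mathcal E\}$. Let $\tilde R_t$ be the rank of $x_t$, with ties broken by the $U_t$. Then
$$|\tilde R_t-R_t|\le m\quad(t\notin\mathcal E),\qquad z_{(i-m)}\le x_{(i)}\le z_{(i+m)},\tag{9}$$
where order statistics with indices out of range are $\mp\infty$.

For $u\in(0,1)$, define $i=i_n(u)$ by $i/(n+1)<u\le(i+1)/(n+1)$. Put
$$B_u(h)=\sum_{\tilde R_t\le i}(x_t+w_t(h))-\min_{|S|=i}\sum_{t\in S}(x_t+w_t(h))\ \ge0,\qquad\mathcal B(h)=\int B_u(h)\,d\lambda(u).$$
Note that $B_u=0$ if $i\in\{0,n\}$. The sum of the $i$ smallest coordinates of a vector $y$ equals $\max_q\{iq-\sum_t(q-y_t)_+\}$. Hence
$$B_u(h)=\min_q\Big\{\sum_{\tilde R_t\le i}(x_t+w_t(h)-q)_++\sum_{\tilde R_t>i}(q-x_t-w_t(h))_+\Big\}.\tag{10}$$

**Lemma 3.** *Uniformly for $|h|\le\delta_n$,*
$$D_n(\phi_0+h)-D_n(\phi_0)=\sqrt n\,h^\top\Delta_n-nKh^\top\Gamma h+(1+o(1))\mathcal B(h)+o_p(1+n|h|^2),\tag{11}$$
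*where $\Delta_n=n^{-1/2}\sum_t\lambda(U_t)V_t\Rightarrow N(0,2(J-K^2)\Gamma)$.*

*Proof.* By homogeneity of $\mathcal D$, (3) and (5),
$$D_n(\phi_0+h)=c_0(\phi_0+h)\,\mathcal D(x+w(h))+O_p\big(\alpha_n(|h|+\rho^m)\big).$$
Summation by parts gives the identity
$$\mathcal D(x+w(h))=\mathcal D(x)+\sum_ta_{\tilde R_t}w_t(h)+\mathcal B(h).$$
Lemma 1 gives $\mathcal D(x)/n\to K$ in probability. In view of (2) and (4), formula (11) follows once we show that $\sum_ta_{\tilde R_t}w_t(h)=\sqrt n\,h^\top\Delta_n+o_p(\sqrt n|h|)$ uniformly, and that $\Delta_n$ converges.

*Replacing $\tilde R_t$ by $R_t$.* By (6) and (9), the cost is at most
$$C|h|\Big\{\alpha_n\sum_{t\in\mathcal E}W_t+\sum_j\big(a_{(j+m)\wedge n}-a_{(j-m)\vee1}\big)W_{[j]}\Big\}.$$
By (7) and telescoping, this is $O_p(m\alpha_n|h|)=o_p(\sqrt n|h|)$.

*Replacing $a_{R_t}$ by $\lambda(U_t)$.* Put $b_j=a_j-\lambda(U_{(j)})$ and $\bar b^2=n^{-1}\sum b_j^2$. Both step functions involved converge to $\lambda$ in $L^2$, so $\bar b=o_p(1)$. Let $Z_n=(\sum z_t)^2+\sum z_t^2=O_p(n)$. We claim that for every $k\ne0$,
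$$E\Big[\Big(\sum_tb_{R_t}z_{t+k}\Big)^2\,\Big|\,\mathcal O\Big]\le C\bar b^2(n+Z_n).\tag{12}$$
The sum over $t$ with $t+k\notin[1,n]$ has conditional second moment at most $n\bar b^2$. For the remaining sum, expand the square and recall that the ranks form a uniform permutation given $\mathcal O$.

- At most $3n$ products have overlapping indices. By Cauchy–Schwarz, each has conditional mean at most $2\bar b^2Z_n/n$.
- For a product with four distinct indices, fix the two ranks carried by the $b$'s. The sum of $z_{(j)}z_{(j')}$ over distinct remaining ranks $j,j'$ is at most $CZ_n$ in absolute value. So the conditional mean is at most $C\bar b^2Z_n/n^2$.

This proves (12). The coefficients of $w_t(h)$ are $O(|h|\rho^{|k|})$, so this replacement costs $o_p(\sqrt n|h|)$.

*Replacing $w_t(h)$ by $h^\top V_t$.* For $k\neq0$, orthogonality gives $E(\sum_t\lambda(U_t)z_{t+k})^2=nJ$. The coefficients of $w_t(h)-h^\top V_t$ are $O(|h|^2\rho^{|k|})$, so the cost is $O_p(\sqrt n|h|^2)$.

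*The limit of $\Delta_n$.* Shifting indices,
$$\Delta_n=n^{-1/2}\sum_{t=1}^n\sum_{k\ge1}\beta_k\{\lambda(U_{t-k})z_t-\lambda(U_t)z_{t-k}\}+o_p(1).\tag{13}$$
The inner sums are stationary ergodic martingale differences with covariance $2(J-K^2)\Gamma$, so the martingale central limit theorem applies. ∎

## 4. One quantile level

**Lemma 4.** *Suppose $Q'(u)=\kappa\in[0,\infty)$, and fix $c,M>0$.*

*(a) For each $b<1/\kappa$, whp $B_u(h)\ge b\,nh^\top\Gamma h$ for all $c/\sqrt n\le|h|\le\delta_n$.*

*(b) If $\kappa>0$, then $\varepsilon_n(u):=\sup_{|h|\le M/\sqrt n}\big(B_u(h)-nh^\top\Gamma h/\kappa\big)_+\to0$ in probability.*

*Proof.* **Step 1: a local law of large numbers.** Let $\chi\ge0$ be bounded and Lipschitz. For $n^{-3/4}\le s\le1-u$, consider the variables $1\{u<U_t\le u+s\}\chi(V_t,W_t)$. Their covariance at lag $k$ is at most $Cs$ in absolute value. It is also at most $C\rho^{k/2}$, as one sees by truncating $V_t$ and $W_t$ to lags below $k/2$. Their sum over $t\le n$ therefore has variance at most $Cns\log n$. Its mean is $ns\,E\chi$.

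Apply Chebyshev's inequality on the grid $s=n^{-3/4}(1+\eta)^j$, for fixed $\eta>0$. The probabilities of a deviation exceeding $\eta ns$ sum to $O(n^{-1/4}\log n)$. Monotonicity in $s$ interpolates between grid points, and the same argument works to the left of $u$. Thus the sum over $U_t$ between $u$ and $v$ equals
$$n|v-u|(E\chi+o_p(1))+O_p(n^{1/4}),$$
uniformly in $v$.

Let $\hat u=U_{(i)}$, so that $\hat u-u=O_p(n^{-1/2})$. For fixed $A$, we obtain
$$\sum_t1\{U_t\in\mathcal I\}\chi(V_t,W_t)=n|\mathcal I|E\chi+o_p(nr),\qquad Q(\hat u+rs)-Q(\hat u)=\kappa rs+o_p(r),\tag{14}$$
uniformly over $r\in[c/\sqrt n,\delta_n]$, intervals $\mathcal I\subset[\hat u-Ar,\hat u+Ar]$ and $|s|\le A$. The second relation uses only differentiability of $Q$ at $u$.

By passing to subsequences, we may assume that (14) holds almost surely for all integers $A$ and a countable convergence-determining family of $\chi$. Fix such an outcome. Then, for *every* sequence $r_n\in[c/\sqrt n,\delta_n]$,
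$$\frac1{nr_n}\sum_t\delta_{((U_t-\hat u)/r_n,\,V_t,\,W_t)}\longrightarrow ds\otimes\operatorname{Law}(V_0,W_0)\quad\text{vaguely}.\tag{15}$$

Call $t$ *exceptional* if $t\in\mathcal E$ or $|R_t-i|\le m$. There are at most $3m+1=o(nr_n)$ such indices, so deleting them does not affect (15). For all other $t$, we have $x_t=Q(U_t)$, and $\tilde R_t\le i$ exactly when $U_t\le\hat u$.

**Step 2: proof of (a).** Take any sequence $h_n$ in the stated range and put $r_n=|h_n|$. Write a minimizer in (10) as $Q(\hat u)+r_n\theta_n$. Along a subsequence, $h_n/r_n\to v$ with $|v|=1$, and $\theta_n\to\theta\in[-\infty,\infty]$.

All terms in (10) are nonnegative. Keep only the nonexceptional terms whose points in (15) lie in a fixed compact set, apply (6), (14) and (15), and then enlarge the set. For finite $\theta$ this gives
$$\liminf\frac{B_u(h_n)}{nr_n^2}\ge E\int_{-\infty}^0(\kappa s+v^\top V_0-\theta)_+\,ds+E\int_0^\infty(\theta-\kappa s-v^\top V_0)_+\,ds .$$
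If $\kappa>0$, the right side equals $E(v^\top V_0-\theta)^2/(2\kappa)\ge v^\top\Gamma v/\kappa$. If $\kappa=0$, it is infinite because $v^\top V_0$ is nondegenerate. If $\theta=\pm\infty$, the terms on one side of $\hat u$ already make the lower limit infinite. Since $h_n$ was arbitrary, (a) follows.

**Step 3: proof of (b).** Take $c=1$, $r_n=n^{-1/2}$, and $q=x_{(i)}$ in (10). By (8), (9) and (14),
$$q-Q(\hat u)=o_p(n^{-1/2}),\qquad q-Q(u)=O_p(n^{-1/2}).$$
Each term of (10) is now at most $(|w_t(h)|-|x_t-q|)_+$. Fix $A$ and split the terms into three groups.

- *Nonexceptional terms with $W_t\le A$.* Since $\kappa>0$ and $Q$ is monotone, only points of (15) in a fixed compact set contribute. Along any sequence with $\sqrt nh_n\to v$, the calculation of Step 2 with $\theta=0$ bounds the upper limit of their sum by $v^\top\Gamma v/\kappa$.
- *Terms with $t\in\mathcal E$, and exceptional terms with $W_t\le A$.* These total $O_p(m/\sqrt n)$.
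- *Terms with $t\notin\mathcal E$ and $W_t>A$.* On the event $|q-Q(u)|\le A/\sqrt n$, each is at most $(CW_t/\sqrt n-|z_t-Q(u)|)_+$. Since $\kappa>0$, we have $P(|z_0-Q(u)|\le y)\le C_uy$ for all $y>0$. By independence of $W_t$ and $z_t$, these bounds have total expectation at most $C_u'E[W_0^2;W_0>A]$.

Let $n\to\infty$ and then $A\to\infty$. ∎

## 5. Integrating over the levels

**Proposition 5.** *Let $(\lambda,F)$ be regular, $L'<L$ and $c>0$. Then whp $\mathcal B(h)\ge L'nh^\top\Gamma h$ for all $c/\sqrt n\le|h|\le\delta_n$.*

*Proof.* Choose a bounded $b(u)$, compactly supported in $(0,1)$, with $0\le b\le1/Q'$ and $\int b\,d\lambda>L'$. Let $Y_n(u)$ be the infimum of $B_u(h)/(nh^\top\Gamma h)$ over the stated range. Lemma 4(a) and dominated convergence give $E\int(b-Y_n)_+\,d\lambda\to0$. ∎

**Proposition 6.** *Let $(\lambda,F)$ be regular with $L<\infty$, and assume (i), (ii) or (iii). Then, for each $M$,*
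$$\sup_{|h|\le M/\sqrt n}|\mathcal B(h)-Lnh^\top\Gamma h|\to0\quad\text{in probability}.$$

*Proof.* The lower bound follows from Proposition 5 and $\mathcal B\ge0$, since $c$ is arbitrary. For the upper bound we show that $\int\varepsilon_n\,d\lambda\to0$ in probability. By Lemma 4(b), $\varepsilon_n(u)\to0$ in probability for $d\lambda$-almost every $u$.

In all three cases $F$ has a density $f$; in case (ii) this follows from $L<\infty$. We work on the event (8). By reflection, it suffices to treat the levels with $1\le i\le n/2$. These levels have total $d\lambda$-mass at most $2\alpha_n$, and they satisfy $u\le2/3$ and $i\le2nu$. All $d\lambda$-integrals of random quantities below are over these levels.

We record two bounds. In case (ii), concavity of $1/\lambda'$ gives
$$\lambda'(u)\le\max(3,v/u)\,\lambda'(v)\qquad(u\le2/3,\ 0<v<1).\tag{16}$$
In case (iii), put $\varphi=|f'/f|\circ Q\in L^2(0,1)$ and $\gamma(u)=\int_0^{u\wedge1}\varphi$. Then
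$$f(x)\le\gamma(F(x)),\qquad\gamma(u)\le\sqrt{Iu}.\tag{17}$$

**Step 1: splitting.** Take $\epsilon=CM/\sqrt n$, so that $|w_t(h)|\le\epsilon W_t$. Let $q^\pm=z_{(i\pm m)}$ and $d_t=\operatorname{dist}(z_t,[q^-,q^+])$.

Let $S$ be a minimizing set in the definition of $B_u(h)$, and let $S'$ be its symmetric difference with $\{t:\tilde R_t\le i\}$. Subtracting $x_{(i)}$ from each exchanged term and using (9), we get
$$B_u(h)\le\epsilon\sum_{t\in\mathcal E}W_t+\sum_{t\in S'}(\epsilon W_t-d_t)_+,\qquad|S'|\le2i\le4nu.\tag{18}$$
The first term integrates to $O_p(m\alpha_n/\sqrt n)=o_p(1)$.

Put $\bar u=\max(u,m/n)$. By (8), $U_{(i+m)}\le8\bar u$. In cases (ii) and (iii), call $t$ *near* if $U_t\le32\bar u$, and *far* otherwise. In case (i), call every index near.

**Step 2: counting near indices.** Let $\mathcal M$ be the Hardy–Littlewood maximal operator, which is bounded on $L^2(\mathbb R)$. Put $f_u=f$ in case (i), and $f_u=f1\{F\le32u\}$ otherwise. Define
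$$g_n(u)=\mathcal Mf_u(q^-)+\mathcal Mf_u(q^+).$$
If $i\le m$, omit the first term in case (i), and put $g_n(u)=0$ in the other cases. By (8),
$$\#\{t\text{ near}:d_t\le y\}\le C\{m+ny\,g_n(u)\}\qquad(y>0).\tag{19}$$
Indeed, at most $2m+1$ observations lie in $[q^-,q^+]$, and the others counted lie within $y$ of $q^-$ or $q^+$. If $i\le m$ in case (ii) or (iii), there are only $O(m)$ near indices. If $i>m$, then $\bar u=u$.

We claim that for every $\eta>0$ there is a deterministic $G\ge0$ with
$$\int_{(0,2/3]} G\,d\lambda<\infty,\qquad E\int(g_n-G)_+\,d\lambda\le\eta\quad\text{for all large }n,\tag{20}$$
where the expectation is restricted to the event (8).

In case (iii), $g_n(u)\le G(u):=2\gamma(32u)$. By Fubini and Cauchy–Schwarz,
$$\int_{(0,2/3]}\gamma(32u)\,d\lambda(u)=\int_0^1\varphi(v)\{\lambda(2/3)-\lambda(v/32)\}\,dv<\infty .$$

In the other two cases we show that
$$\lambda'(u)g_n(u)\le C\{H(q^-)+H(q^+)\}\tag{21}$$
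for a function $H\geq 0$ with $EH(z_0)<\infty$ and $H(-\infty)=0$.

- In case (i), take $H=\mathcal Mf$. Then $EH(z_0)=\int f\,\mathcal Mf<\infty$.
- In case (ii), put $f_*=f\sqrt{\lambda'\circ F}$, so that $\|f_*\|_2^2=L$. Take $H=\sqrt{\lambda'\circ F}\,\mathcal Mf_*$, so that $EH(z_0)=\int f_*\mathcal Mf_*<\infty$. For $i>m$, (16) gives $\sqrt{\lambda'(u)}f_u\le Cf_*$ and $\lambda'(u)\le C\lambda'(F(q^\pm))$. These imply (21).

Each $i$ corresponds to a $u$-interval of length $1/(n+1)$. Take $G=2CT/\lambda'$ on $\{\lambda'>0\}$. The expectation in (20) is then at most $2CE(H(z_0)-T)_+$, which is small for large $T$. This proves (20). In particular, $\int g_n\,d\lambda=O_p(1)$.

**Step 3: the near contribution.** Integrating (19) gives
$$\sum_{t\text{ near}}(y-d_t)_+\le C\{my+ny^2g_n(u)\}.$$
For any $A>0$,
$$(\epsilon W_t-d_t)_+\le(2\epsilon A-d_t)_++\big(2\epsilon(W_t-A)_+-d_t\big)_+ .$$
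The last term is convex in $W_t$. Indexed by rank, the near set and the distances $d_t$ are $\mathcal O$-measurable, so (7) applies. The near part of (18) is therefore at most $CA^2g_n(u)+Y_{n,A}(u)$, where $Y_{n,A}\ge0$ and
$$E[Y_{n,A}(u)\mid\mathcal O]\le\frac{Cm}{\sqrt n}\{A+\nu_n[w]\}+Cg_n(u)\,\nu_n[(w-A)_+^2].$$
Here $w$ denotes the argument of the function to which $\nu_n$ is applied. Since $E\nu_n[(w-A)_+^2]=3E(|z_0|-A)_+^2$, it follows from (2) that $\int Y_{n,A}\,d\lambda\to0$ in probability as $n\to\infty$ and then $A\to\infty$.

Apart from the far part and the first term of (18), $\varepsilon_n$ is bounded by
$$\min(\varepsilon_n,CA^2G)+CA^2(g_n-G)_++Y_{n,A}.$$
For fixed $A$ and $G$, the integral of the first term tends to $0$ in mean by dominated convergence. Choose $A$ large, and then choose $G$ by (20). It remains to show that the far part integrates to $o_p(1)$.

**Step 4: the far contribution.** For $s=2^{-l}$, $l\ge1$, put
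$$\mathcal T_s=\{t:s<U_t\le2s\},\qquad d(s)=Q(s)-Q(s/2)>0 .$$
If $t\in\mathcal T_s$ is far at level $u$, then $s>16\bar u$, and hence $d_t\ge d(s)$.

*Case (iii).* By (17), $d(s)\ge\sqrt{s/(4I)}$. So a far term is nonzero only if $m<nU_t\le CW_t^2$. The expected number of such $t$ is at most $CE[W_0^2;CW_0^2>m]\to0$. Thus whp the far part vanishes at all levels simultaneously.

*Case (ii).* Only blocks with $s>16m/n$ occur, and these have $|\mathcal T_s|\le3ns$. Let $\omega_1\ge\omega_2\ge\cdots$ be the values of $W_t^2$ for $t\in\mathcal T_s$. We have $(\epsilon W_t-d(s))_+\le\epsilon^2W_t^2/d(s)$, and at most $4nu$ terms occur at level $u$. By (16), the integrated contribution of the block is at most
$$\frac{\epsilon^2}{d(s)}\sum_j\omega_j\int_{j/(4n)}^s\lambda'(u)\,du\le\frac{\epsilon^2s\lambda'(s)}{d(s)}\sum_j\omega_j\log\frac{4ns}j .$$
Use the inequality $xy\le2x\log(1+x)+ye^{y/2}$ for $x,y\ge0$, together with $\int_0^1v^{-1/2}\log(1/v)\,dv=4$. With the convex function $\Psi(w)=w^2\log(1+w^2)$, this gives
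$$\sum_j\omega_j\log\frac{4ns}j\le2\sum_{t\in\mathcal T_s}\Psi(W_t)+16ns .$$
By (7), the block has conditional mean at most $C(1+\nu_n\Psi)\,s^2\lambda'(s)/d(s)$. The moment assumption gives $\nu_n\Psi=O_p(1)$.

By Cauchy–Schwarz, $(s/2)^2\le d(s)\int_{s/2}^sdu/Q'(u)$. Combining this with (16),
$$\frac{s^2\lambda'(s)}{d(s)}\le12\int_{s/2}^s\frac{d\lambda}{Q'} .$$
Since $L<\infty$, the blocks with $s\le s_0$ contribute arbitrarily little in probability when $s_0$ is small. The finitely many remaining blocks contribute nothing whp, because $\epsilon\max_{t\le n}W_t\to0$ in probability. ∎

## 6. Proofs of Theorems 1–3

### Proof of Theorem 2

Take $\sigma=1$ and $K<L'<L$. By (11) and Proposition 5, whp
$$D_n(\phi_0+v/\sqrt n)-D_n(\phi_0)\ge v^\top\Delta_n+\tfrac12(L'-K)v^\top\Gamma v\qquad(c\le|v|\le\sqrt n\delta_n).\tag{22}$$

We first show that $\phi_0$ is a strict local minimizer of $K(\cdot)$. Otherwise there are $h_j\to0$, $h_j\ne0$, with $K(\phi_0+h_j)\le K$. Let $j=j(n)\to\infty$ slowly enough that $\sqrt n|h_j|\to\infty$ and, by Lemma 1, whp
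$$D_n(\phi_0+h_j)-D_n(\phi_0)\le n|h_j|^2/j .$$
This contradicts (22) with $\delta_n=|h_{j(n)}|$.

By Lemma 1, the minimizers over a small fixed ball are therefore strongly consistent. Choose $\delta_n$ so that $|\hat\phi-\phi_0|\le\delta_n$ whp, and put $\hat v=\sqrt n(\hat\phi-\phi_0)$. Since $D_n(\hat\phi)\le D_n(\phi_0)$, (22) gives, whp,
$$|\hat v|\le c+C|\Delta_n|/(L'-K),$$
where $C$ depends only on $\Gamma$. So $\hat v=O_p(1)$. If $L=\infty$, let $L'\to\infty$ and $c\to0$ to get $\hat v=o_p(1)$.

If $L<\infty$ and one of (i)–(iii) holds, then (11) and Proposition 6 give
$$D_n(\phi_0+v/\sqrt n)-D_n(\phi_0)=v^\top\Delta_n+(L-K)v^\top\Gamma v+o_p(1),$$
uniformly on compact sets. As $\hat v$ is tight,
$$\hat v=-\frac{\Gamma^{-1}\Delta_n}{2(L-K)}+o_p(1).$$
Lemma 3 now yields (1). ∎

### Proof of Theorem 1

Part (a) follows from Lemmas 1 and 2.

For the curvature we use the Jensen argument of Gastwirth and Wolff [7]. Let $g=Q\circ\Phi$ and let $G$ be standard normal. Then
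$$L=E\frac1{g'(G)},\qquad K=EGg(G)=\int\Phi'(x)\,dg(x)\ge Eg'(G).$$
Thus $L\ge1/K$. Also $0<K<\sigma$, by Cauchy–Schwarz and non-Gaussianity. Hence
$$\sigma^2L-K\ge(\sigma^2-K^2)/K>0,$$
which also gives the bound on $\tau^2$.

By (a), $\hat\phi$ eventually minimizes $D_n$ over a small ball as in Theorem 2. Finally, $1/\lambda'=\Phi'\circ\Phi^{-1}$ has derivative $-\Phi^{-1}$, so it is concave. Theorem 2 gives the rest of (b), and (c). ∎

### Proof of Theorem 3

**(a)** Let $F$ be the law of $\lambda(U_0)$, which is non-Gaussian. By Cauchy–Schwarz,
$$K(\phi)\le\|Q_\phi\|_2\|\lambda\|_2=J=K(\phi_0).$$
Equality forces $Q_\phi=Q$ almost everywhere, which Lemma 2 excludes for $\phi\ne\phi_0$. So $\phi_0$ is the unique *maximizer* of $K(\cdot)$, and Lemma 1 gives the claim.

**(b)** Let $n_j$ increase so fast that $\log n_j\ge2^j$, $n_{j+1}\ge n_j^2$ and $j^5\ell(2n_j^{1/8})\le2^{-j}\log n_j$, with $n_1$ large. Put
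$$s_j=n_j^{1/8},\qquad\eta_j=\frac{j^5}{s_j^2\log n_j},\qquad d_j=\frac{s_j}{j^2\sqrt{n_j}},\qquad u_j=\frac{d_j\sqrt{\log n_j}}{j^2}.$$
Define $Q$ as follows. Its absolutely continuous part has derivative $d_j/\sqrt{u_ju}$ on $(u_{j+1},u_j)$ and $(1-u)^{-1/2}$ on $(u_1,1)$. It has jumps of size $s_j$ at $1-\eta_j$. An additive constant makes its mean zero.

Then $Q$ is bounded below, so $F$ is non-Gaussian. Also $Q(u_j)-Q(0+)\le3d_j$, and
$$Ez_0^2\ell(|z_0|)\le C+C\sum_j\eta_js_j^2\ell(2s_j)<\infty .$$
For $\lambda=\Phi^{-1}$ we have $u\lambda'(u)\sim(2\log(1/u))^{-1/2}$ as $u\to0$. Hence
$$L\le C+C\sum_j\frac{u_j}{d_j\sqrt{\log n_j}}<\infty,$$
so $\tau>0$. We show that nevertheless $\sqrt n(\hat\phi-\phi_0)\to0$ in probability along $n=n_j$. The normalization of $\sigma$ affects only constants in what follows.

Fix $0<c<M$ and let $c\le\sqrt n|h|\le M$. Put $k=-\operatorname{sign}h$, so that $z_{t+k}$ has coefficient $-|h|(1+o(1))$ in $w_t(h)$. Consider two sets of indices outside $\mathcal E$:
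$$\mathcal A=\{t:U_t\le\eta_ju_j/2,\ W_t\le\sqrt{s_j}\},$$
$$\mathcal A'=\Big\{t:u_j/2<U_t\le u_j,\ U_{t+k}>1-\eta_j,\ \sum_{l\ne0,k}\pi_l|z_{t+l}|\le\sqrt{s_j}\Big\}.$$
Each has $(\frac12+o_p(1))n\eta_ju_j$ elements, where $n\eta_ju_j=n^{3/8+o(1)}$. To see this, apply Chebyshev's inequality without the last condition in each definition. That condition is independent of the others, so by Markov's inequality it removes an $o_p(1)$ fraction.

Whp, at every level $u\in[\eta_ju_j,u_j/4]$, we have $\tilde R_t\le i$ on $\mathcal A$ and $\tilde R_t>i$ on $\mathcal A'$. Exchanging an index of $\mathcal A$ for one of $\mathcal A'$ lowers $\sum(x_t+w_t(h))$ by at least
$$|h|s_j/2-C|h|\sqrt{s_j}-3d_j\ge|h|s_j/4$$
for large $j$. Since $u_j=n^{-3/8+o(1)}$ and $\eta_ju_j=n^{-5/8+o(1)}$, these levels have $d\lambda$-mass at least $C^{-1}\sqrt{\log n}$. Consequently, whp and uniformly in $h$,
$$\mathcal B(h)\ge C^{-1}n\eta_ju_j|h|s_j\sqrt{\log n}=C^{-1}j\sqrt n|h|\ge C^{-1}cj\to\infty .$$
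By (11), whp no such $h$ gives a minimizer. Tightness from Theorem 1(b) then shows that $\sqrt{n_j}(\hat\phi-\phi_0)\to0$ in probability. As $\tau>0$, (1) fails. ∎

## 7. The adaptive estimator

### Construction

Let $\hat\phi$ be the estimator of Theorem 1, and let $\hat E$ denote averaging over the residuals $z_t(\hat\phi)$. Enumerate the functions $1,\cos qx,\sin qx$, for positive rational $q$, as $g_1,g_2,\dots$, so that $g_j$ has frequency at most $j$. With $g=(g_1,\dots,g_m)^\top$, put
$$\hat\theta=(\hat Egg^\top+m^{-1}\mathrm{Id})^{-1}\hat Eg',\qquad\hat\psi=\hat\theta^\top g,\qquad\chi(x)=m\sin(x/m).$$
Thus $\hat\psi$ is a penalized score estimate in the manner of Cox [4], and $\chi$ is a bounded approximation to the identity. Define
$$T_k(\psi,\phi)=\frac1n\sum_{t=1}^{n-k}\big\{\psi(z_t(\phi))\chi(z_{t+k}(\phi))-\chi(z_t(\phi))\psi(z_{t+k}(\phi))\big\},$$
$$\hat A=\hat E\hat\psi'\,\hat E(z\chi)-\hat E(z\hat\psi)\,\hat E\chi' .$$
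With $\hat\beta_k=\beta_k(\hat\phi)$, set
$$\tilde\phi=\hat\phi-\Big(2\hat A\sum_{k=1}^m\hat\beta_k\hat\beta_k^\top\Big)^{-1}\sum_{k=1}^m\hat\beta_kT_k(\hat\psi,\hat\phi),$$
and take $\tilde\phi=\hat\phi$ if the matrix is singular.

### Proof of Theorem 4

**Step 1: population quantities.** Define $\theta_n$ and $\psi_n$ by replacing $\hat E$ with expectation under $F$. Put
$$A(\psi)=E\psi'\,E(z\chi)-E(z\psi)\,E\chi',\qquad A_n=A(\psi_n).$$
Maximizing a quadratic gives
$$I_n:=\max_\theta\{2E\theta^\top g'-E(\theta^\top g)^2-|\theta|^2/m\}=E\psi_n'\ge E\psi_n^2 .$$

We use Huber's variational formula [8, §4.4]: for every $F$,
$$I=\sup_{\psi\in C_c^1}\{2E\psi'-E\psi^2\}.$$
By periodization and Fejér's theorem, each $\psi\in C_c^1$ is, together with its derivative, a bounded pointwise limit of linear combinations of the $g_j$. Hence $\liminf I_n\ge I$.

Suppose $I<\infty$, and put $\psi_*=-f'/f$. Integration by parts gives $E\psi_n'=E\psi_n\psi_*$, $E\psi_*=0$ and $Ez\psi_*=1$. Therefore
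$$E(\psi_n-\psi_*)^2\le I-I_n\to0,\qquad A_n\to\sigma^2I-1 .$$
This limit is positive by Cauchy–Schwarz, since $F$ is non-Gaussian.

If $I=\infty$, then $I_n\to\infty$ and
$$A_n\ge(\sigma^2-o(1))I_n-\sigma\sqrt{I_n}.\tag{23}$$
In both cases $A_n$ is eventually bounded away from zero.

**Step 2: linearization.** Write $\tilde O(b_n)$ for $O_p(m^Cb_n)$, uniformly in $j,k\le m$. The functions $g_j$, $\chi$ and their first two derivatives are bounded by $m^2$.

By Theorem 1(b) and (3), $\sum_t(z_t(\hat\phi)-z_t)^2=O_p(1)$. By Cauchy–Schwarz and Chebyshev, the $\hat E$-averages of $g_jg_k$, $g_j'$, $zg_j$, $z\chi$ and $\chi'$ are within $\tilde O(n^{-1/2})$ of their population values. The inverse defining $\hat\theta$ has norm at most $m$. Hence
$$\hat\theta-\theta_n=\tilde O(n^{-1/2}),\qquad\hat A-A_n=\tilde O(n^{-1/2}).$$

Let $T_k^0(\psi)$ be $T_k$ computed from the true $z_t$. Centering $g_j$ and $\chi$ changes $T_k^0(g_j)$ only by telescoping terms of size $O(m^C/n)$. After centering, the summands are orthogonal for distinct pairs $(t,k)$. Thus $T_k^0(g_j)=\tilde O(n^{-1/2})$.

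In $T_k(g_j,\hat\phi)$, replace $z_t(\hat\phi)$ by $y_t(\hat\phi)$. By (3), this costs $\tilde O(1/n)$. Now expand around $\phi_0$. The second-order remainder is $\tilde O(1/n)$, because it involves only averages of $|\nabla y_t|^2$ and $|\nabla^2y_t|$, multiplied by factors bounded by $m^C$.

The gradient at $\phi_0$ consists of four averages, such as that of $g_j'(z_t)\chi(z_{t+k})V_t$. Expand $V_t$ in the $z_{t+l}$. For each $l$, every summand is independent of all but boundedly many others and has second moment at most $Cm^C$. By Minkowski's inequality, the gradient is within $\tilde O(n^{-1/2})$ of its mean. Independence gives
$$E[g_j'(z_0)\chi(z_k)V_0]=\beta_kEg_j'\,E(z\chi),\qquad E[g_j(z_0)\chi'(z_k)V_k]=-\beta_kE(zg_j)\,E\chi' .$$
The other two terms contribute the same total. So the gradient is $2A(g_j)\beta_k+\tilde O(n^{-1/2})$.

Since $T_k$ is linear in $\psi$,
$$T_k(\hat\psi,\hat\phi)=T_k^0(\psi_n)+2A_n\beta_k^\top(\hat\phi-\phi_0)+\tilde O(1/n).$$
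Substituting into the definition of $\tilde\phi$,
$$\sqrt n(\tilde\phi-\phi_0)=-\frac{\Gamma^{-1}}{2A_n}\,\Xi_n+o_p(1),\qquad\Xi_n=\sqrt n\sum_{k=1}^m\beta_kT_k^0(\psi_n).\tag{24}$$

**Step 3: the limit.** If $I=\infty$, orthogonality gives $\Xi_n=O_p(\sqrt{I_n})$. By (23), the right side of (24) is then $o_p(1)$.

If $I<\infty$, then $\psi_n\to\psi_*$ and $\chi(z)\to z$ in $L^2(F)$. By orthogonality, we may replace them by these limits in $\Xi_n$ at a cost of $o_p(1)$. The martingale central limit theorem, applied as in (13), gives $\Xi_n\Rightarrow N(0,2(\sigma^2I-1)\Gamma)$. Since $A_n\to\sigma^2I-1$, (24) proves the theorem. ∎
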